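\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\fb}{\,{\rm fb}}
\newcommand{\sfid}{\sigma_{\rm fid}}
\begin{document}

\begin{center}
{\large\bf Valence Quark Scattering and Charged LKPs at the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a cosmology-independent limit on one universal extra dimension when the lightest Kaluza-Klein particle (LKP) is a stable charged lepton. Valence quark scattering at the LHC produces Kaluza-Klein quarks, whose decays leave slow, highly ionizing LKPs. At leading order in QCD we obtain closed-form lower bounds on the fiducial cross section for such tracks, valid for any prompt decay chain and any polarization. We compare them with the single event in the most sensitive bin of the CMS ionization search. For a fiducial efficiency of one third, which we estimate from published information, a nearly degenerate spectrum requires $1/R>2.4\tev$ at 95\% CL. An efficiency of only 3\% would still give $1.8\tev$. Cosmic ray production gives $290\gev$, and limits on direct LKP production are slightly above $1\tev$. If the Kaluza-Klein quarks are up to 22\% heavier than the LKP, their mass must exceed $2.15\tev$.
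\end{abstract}

In models with Universal Extra Dimensions (UED) \cite{acd}, a conserved Kaluza-Klein (KK) parity stabilizes the lightest first mode state. The first level is almost degenerate, so the identity of this LKP is decided by small corrections. In the minimal model it is essentially the hypercharge boson $B^1$ \cite{cms02}, but percent-level boundary terms can make it a charged lepton. Limits on primordial charged relics then depend on the thermal history. Byrne \cite{byrne} avoided this dependence by combining cosmic ray production of KK quarks and gluons with searches for heavy water, and obtained $1/R>290\gev$.

The LHC has since superseded that number. A singlet KK lepton has the quantum numbers of the stable fermion $\tau'$ used as a benchmark by CMS, whose Drell-Yan production is excluded for masses up to slightly above $1\tev$ \cite{cms}. The ATLAS limits on stable charginos, which have larger electroweak cross sections, are $1.2$--$1.3\tev$ \cite{atlas1,atlas2}. To our knowledge the $\tau'$ limit is the strongest published cosmology-independent result that applies directly to a charged LKP. Dedicated LHC analyses of minimal UED find $1/R\gtrsim1.4\tev$ with early data \cite{dfk,bddm}, and exclude KK gluons below $2.2$--$2.4\tev$ with the full Run 2 data \cite{agjn} (see also Ref.~\cite{fkrr}). They rely on the missing energy of a neutral LKP and do not cover the charged case.

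Strong production should be the more sensitive probe here too. Cembranos, Feng and Strigari \cite{cfs} pointed out that long-lived KK tracks are best sought in the cascades of KK quarks and gluons. Heisig and Kersten \cite{hk} studied the supersymmetric analogue by simulation and found little dependence on the intermediate spectrum. This paper turns these observations into a limit on $1/R$, by bounding the signal from below uniformly over all decay chains. The cross section bounds are analytic inequalities in the leading order parton model. Their conversion to a mass limit needs one detector efficiency. We estimate that number without a simulation and show how the limit depends on it.

Section I specifies the spectra and bounds the squared amplitudes. Section II bounds the valence quark density and the velocity distribution of the KK quarks. Section III treats the decay to the LKP. We then compare with the CMS data.

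\section{Section I: Spectra and Amplitudes}

On $S_1/Z_2$ each Standard Model quark has two Dirac partners at the first level, a doublet and a singlet. They couple to the KK gluon and to the left- and right-handed quark respectively, with strength $g_s$. We use these tree level couplings and give the four partners of $u$ and $d$ a common mass $M$. The KK gluon has mass $\lambda M$.

We assume that each of these KK quarks is narrow and decays promptly, through any chain, to a detector-stable lepton of unit charge and mass $m$. We call this lepton the LKP whatever its flavor. Promptness is a mild condition: a two-body gauge decay with mass splitting $\Delta$ has a width of order $\alpha\Delta^2/M$, which is in the keV range even for $\Delta=1\gev$. We consider two classes of spectra,
\begin{equation}
\begin{array}{lll}
\mbox{A (nearly degenerate):} & M/m\le1.02, & \lambda\le1.02,\\[2pt]
\mbox{B (split):} & M/m\le\sqrt{3/2}\simeq1.22, & \lambda\le1.1 .
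\end{array}
\end{equation}
Class A, with $M=1/R$, describes percent-level departures from the tree level spectrum. Class B accommodates the loop corrections of Ref.~\cite{cms02}.

We keep only the processes $qq'\to q^1q'^1$ with $q,q'\in\{u,d\}$, mediated by the KK gluon. All other channels add to the signal. Let $s,t,u$ be the partonic invariants, and set $\tau=M^2-t$, so that $M^2-u=s-\tau$. Both $\tau$ and $s-\tau$ are at least $M^2$. In unitary gauge the $t$-channel amplitude is $g_s^2\,T^a\otimes T^a$ times
\begin{equation}
\frac{(\bar u_3\gamma^\mu Pu_1)(\bar u_4\gamma_\mu P'u_2)
+\lambda^{-2}(\bar u_3Pu_1)(\bar u_4P'u_2)}{\tau+(\lambda^2-1)M^2},
\end{equation}
where $P,P'$ are chiral projectors. For equal and opposite chiralities the squared numerators, summed over spins, are
\begin{align}
N_{=}&=4s(s-2M^2)+4M^2s/\lambda^2+\tau^2/\lambda^4,\nonumber\\
N_{\ne}&=4(s-\tau)^2+4M^2s/\lambda^2+\tau^2/\lambda^4 .
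\end{align}
Color and spin averaging supplies a factor $\frac29\cdot\frac14$. At $\lambda=1$ these expressions reproduce Eqs.~(22) and (24) of Ref.~\cite{mmn}. General masses are treated in Ref.~\cite{bddm}.

We need the one-particle inclusive rate, in which either KK quark may be the observed one. This adds the same terms with $\tau\to s-\tau$. The two channels interfere only for equal flavors and chiralities. The color factor of the interference is $-1/3$ times that of the squares, so by the Cauchy-Schwarz inequality it removes at most one third of their sum. For every initial flavor pair, the inclusive squared amplitude is therefore at least $g_s^4W$, where
\begin{equation}
W=\frac19\,\frac{\frac83s(s-2M^2)+4(s-\tau)^2+\frac{20}{3}M^2s/\lambda^2+\frac53\tau^2/\lambda^4}
{[\tau+(\lambda^2-1)M^2]^2}+(\tau\to s-\tau).
\end{equation}

This decreases with $\lambda$, so it suffices to take the largest $\lambda$ in each class. For $\lambda\ge1$ the first three terms are convex in $\tau$, and their symmetrized sum is smallest at $\tau=s/2$. In the last term we use $\tau/[\tau+(\lambda^2-1)M^2]\ge\lambda^{-2}$. Since $M^2/s\le1/4$ and $20/\lambda^2>16$,
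\begin{equation}
W\ge\frac8{27}\,\frac{11+(20/\lambda^2-16)M^2/s}{[1+2(\lambda^2-1)M^2/s]^2}+\frac{10}{27\lambda^8}
\ge\frac{352}{27(1+\lambda^2)^2}+\frac{10}{27\lambda^8}.
\end{equation}
Thus $W\ge w$ at all energies and angles, with
\begin{equation}
w=3.44\quad\mbox{(class A)},\qquad w=2.84\quad\mbox{(class B)}.
\label{w}
\end{equation}

\section{Section II: Valence Quarks and KK Velocities}

Sea quarks also add to the rate, so we need only $F=x(u_v+d_v)$. We use the MSTW 2008 leading order fit (Table 4 of Ref.~\cite{mstw}), whose input at $\mu_0=1\gev$ is
\begin{align}
xu_v&=1.4335\,x^{0.45232}(1-x)^{3.0409}(1-2.3737\sqrt x+8.9924x),\nonumber\\
xd_v&=5.0903\,x^{0.71978}(1-x)^{5.1244}(1-4.3654\sqrt x+7.4730x).
\label{input}
\end{align}
The fit has $\alpha_s(\mu_0)=0.68183$, flavor thresholds at $1.4$ and $4.75\gev$, and at most five flavors. The non-singlet evolution equation is $\partial_\xi F={\cal K}F$, with
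\begin{equation}
{\cal K}F(x)=\int_x^1dz\left[\frac{z}{(1-z)_+}+\frac{1-z}2\right]F(x/z)+\frac34F(x),
\qquad \xi=\frac4{3\pi}\int\alpha_s\,d\ln\mu^2 .
\end{equation}
We fix the factorization and renormalization scales at $\mu=2.43\tev$, close to the masses of interest. At $\mu_0$, the two thresholds and $\mu$, one-loop running gives $1/\alpha_s=1.467$, $1.949$, $3.569$ and $11.18$. Hence $\alpha_s(\mu)=0.0894$ and
\begin{equation}
\xi=\frac{16}{27}\ln\frac{1.949}{1.467}+\frac{16}{25}\ln\frac{3.569}{1.949}
+\frac{16}{23}\ln\frac{11.18}{3.569}=1.35 .
\end{equation}

It is well known that evolution raises the power of $1-x$ as $x\to1$ \cite{gross}. We need an inequality of this kind that holds at every $x$. Consider
\begin{equation}
\phi(x,\xi)=A(\xi)\,x^{2+c}(1-x)^{6-c},\qquad c=c(\xi)\ge0 .
\end{equation}
Put $\omega=(1-x)/x$ and substitute $1/z=1+v\omega$, so that $|dz|/(1-z)=z\,dv/v$ and $\phi(x/z)/\phi(x)=z^{-2-c}(1-v)^{6-c}$. Dropping the positive term $(1-z)/2$, we find
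\begin{equation}
\frac{{\cal K}\phi}{\phi}\ge\ln\omega+\frac34-H_{6-c}
+\int_0^1\frac{dv}{v}\,[(1+v\omega)^c-1]\,(1-v)^{6-c},
\end{equation}
where $H_b$ is the harmonic number. Its concavity gives $H_{6-c}\le2.45-0.1535\,c$. The last integrand is positive, so we may replace $(1-v)^{6-c}$ by $(1-v)^6$. Convexity in $\ln\omega$ gives
\begin{equation}
(1+v\omega)^c-1\ge c\ln(1+v\omega)\ge c\left[v-\frac{v^2}2+\frac{v}{1+v}\ln\omega\right].
\end{equation}
The first two terms integrate to $\frac17-\frac1{112}>0.1339$. Therefore
\begin{equation}
\frac{{\cal K}\phi}{\phi}\ge(1+Dc)\ln\omega-1.7+0.287\,c,
\qquad D=\int_0^1\frac{(1-v)^6}{1+v}\,dv=0.12809 .
\end{equation}
On the other hand $\partial_\xi\ln\phi=A'/A-c'\ln\omega$. It follows that $\partial_\xi\phi\le{\cal K}\phi$ for all $x$ if
\begin{equation}
c'=-(1+Dc),\qquad A'/A=-1.7+0.287\,c .
\end{equation}
Choosing $c(1.35)=0$ gives $c(0)=(e^{1.35D}-1)/D=1.4737$ and $\int c\,d\xi=0.966$. Then $A(1.35)/A(0)>0.1329$.

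At the input scale, the ratio of $F$ from Eq.~(\ref{input}) to $x^{3.4737}(1-x)^{4.5263}$ diverges at both endpoints and has its minimum near $x=0.625$:
\begin{center}
\begin{tabular}{c|cccccccc}
$x$ & 0.4 & 0.5 & 0.55 & 0.6 & 0.625 & 0.65 & 0.7 & 0.8\\ \hline
ratio & 208 & 162 & 150 & 144.5 & 143.7 & 144.4 & 151 & 198
\end{tabular}
\end{center}
We take $A(0)=143$. The difference $F-\phi$ then starts non-negative and obeys the evolution equation with the non-negative source ${\cal K}\phi-\partial_\xi\phi$. Leading order evolution preserves positivity, because its kernel is positive for $z<1$. We conclude that
\begin{equation}
F(x,\mu)\ge19\,x^2(1-x)^6\qquad(0<x<1).
\label{pdf}
\end{equation}

We now turn to the KK quarks. Describe a particle of speed $\beta$ by $r={\rm artanh}\,\beta$ and $\gamma=\cosh r$. Define the inclusive density $\rho$, summed over the four species, by $d\sigma=\rho\,\sinh^2r\,dr\,d\Omega$. Equivalently, $\rho=M^2E\,d\sigma/d^3p$. Let $y_3$ and $y_4$ be the longitudinal rapidities of the observed and recoiling KK quarks, and let $a=(M^2+p_T^2)^{1/2}/\sqrt S$ with $\sqrt S=13\tev$. The momentum fractions are $x_{1,2}=a(e^{\pm y_3}+e^{\pm y_4})$, and $s=x_1x_2S$. Equations (\ref{w}) and (\ref{pdf}) give
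\begin{equation}
\rho\ge w\alpha_s^2M^2\!\int dy_4\,\frac{F(x_1)F(x_2)}{s^2}
\ge\frac{19^2w\alpha_s^2M^2}{S^2}\,I,
\quad I=\int dy_4\,[(1-x_1)(1-x_2)]^6 .
\end{equation}

Set $x_0=2M/\sqrt S$ and suppose $\gamma x_0<1$. Define $C^2=(1-ae^{y_3})(1-ae^{-y_3})=1-\gamma x_0+a^2$ and $q=C-a$. After a shift of $y_4$,
\begin{equation}
(1-x_1)(1-x_2)=q^2-4aC\sinh^2(y_4/2).
\end{equation}
Since $a\le\gamma x_0/2$, we have $C\le1-\gamma x_0/2$. Hence $C+a\le1$ and $q=(1-\gamma x_0)/(C+a)\ge1-\gamma x_0$. With $v=2\sqrt{aC}\sinh(y_4/2)/q$,
\begin{equation}
I=2q^{13}\int_{-1}^1\frac{(1-v^2)^6\,dv}{\sqrt{(C+a)^2-q^2(1-v^2)}}
\ge\frac{4096}{3003}\,\frac{q^{13}}{\sqrt{1-14q^2/15}}\ge1.96\,q^{40/3}.
\end{equation}
The first inequality is Jensen's, for the weight $(1-v^2)^6$, which has integral $2048/3003$ and $\langle v^2\rangle=1/15$. The second uses $q^{2/3}(1-14q^2/15)\le\frac34(15/56)^{1/3}$. Inserting the constants, we obtain in every direction
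\begin{equation}
\rho\ \ge\ 77\fb\times w\,\hat M^2\,(1-\gamma x_0)^n,
\qquad n=\frac{40}3,\quad\hat M=\frac{M}{\rm TeV}.
\label{rho}
\end{equation}

\section{Section III: Cascades to a Charged LKP}

Let $\sfid$ be the cross section for events with at least one LKP in the window
\begin{equation}
0.6<\beta<0.8,\qquad|\eta|<1 .
\label{window}
\end{equation}
In our variables the window is $r_1=\ln2<r<r_2=\ln3$ and $|\cos\theta|<\tanh1$. An event contains two LKPs, so $\sfid$ is at least half the inclusive LKP cross section in the window, whatever the correlation between them.

In the rest frame of the parent, let the LKP have energy $m\cosh\chi$ and direction ${\bf n}$. The other decay products have non-negative invariant mass squared, so $\cosh\chi\le(M^2+m^2)/2Mm$. For any decay chain, then,
\begin{equation}
\chi\le\ln(M/m)\le\delta,
\end{equation}
with $\delta=0.02$ in class A and $\delta=\frac12\ln\frac32$ in class B. If the parent has $r>\delta$ and ${\bf n}$ makes an angle $\theta^*$ with its flight direction, the LKP has
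\begin{equation}
\cosh r_L=\cosh r\cosh\chi+\sinh r\sinh\chi\cos\theta^* .
\label{boost}
\end{equation}
In particular $|r_L-r|\le\chi$. The laboratory angle $\psi$ between the two particles is acute and obeys $\sinh r_L\sin\psi=\sinh\chi\sin\theta^*$. Whenever $r_L>r_1$ this gives $\sin\psi\le\frac43\sinh\delta$. Such an LKP is certain to satisfy $|\eta|<1$ if its parent has $|\cos\theta|<f$, where
\begin{equation}
f=\sin\left[\arcsin(\tanh1)-\arcsin\left(\tfrac43\sinh\delta\right)\right].
\end{equation}
This is $0.744$ in class A and $0.556$ in class B. We count only these parents.

In class A, every such parent with $r_1+\delta<r<r_2-\delta$ puts its LKP in the window. This range contains $1.266<\gamma<1.64$, where concavity gives $\sqrt{\gamma^2-1}\ge0.776+1.4(\gamma-1.266)$. Integrating Eq.~(\ref{rho}) against $2\pi f\sqrt{\gamma^2-1}\,d\gamma$ yields
\begin{equation}
\sfid^{A}\ge1238\fb\times\hat M^2\left[
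\frac{0.776\,q_a^{n+1}-1.3\,q_b^{n+1}}{(n+1)x_0}
+\frac{1.4\,(q_a^{n+2}-q_b^{n+2})}{(n+1)(n+2)x_0^2}\right],
\label{A}
\end{equation}
with $q_a=1-1.266x_0$ and $q_b=1-1.64x_0$.

In class B we have $2\delta=r_2-r_1$, and kinematics alone guarantees nothing. Nor can we assume isotropic decays, since chiral couplings polarize the KK quarks. Their spin nevertheless limits the anisotropy. After summing over everything but the LKP momentum, the decay of a spin-$\frac12$ particle is described by a positive $2\times2$ matrix. Rotational invariance makes this matrix proportional to $1+\kappa(\chi)\,\boldsymbol\sigma\cdot{\bf n}$, with $|\kappa|\le1$. At fixed $\chi$ the angular distribution is thus $(1+{\bf b}\cdot{\bf n})/4\pi$ with $|{\bf b}|\le1$, for any number of steps in the chain.

Now take a set of directions covering a fraction $p$ of the sphere. Its probability is smallest when it is a cap opposite to ${\bf b}$, so
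\begin{equation}
{\rm Prob}\ \ge\ \frac12\int_{1-2p}^1(1-|{\bf b}|z)\,dz=p-|{\bf b}|\,p(1-p)\ \ge\ p^2 .
\label{spin}
\end{equation}

It remains to bound the fraction $p$ of directions for which $r_1<r_L<r_2$. By Eq.~(\ref{boost}), uniformly distributed directions give a density proportional to $\sinh r_L$ on $[r-\chi,r+\chi]$. Let $r_m=\ln\sqrt6$ be the midpoint of the window. For $r_1<r<r_m$ the LKP can be lost only through the lower edge. The density increases with $r_L$, so
\begin{equation}
p\ge\min\left\{1,\ \frac12+\frac{r-r_1}{2\chi}\right\}\ge p_1(r)\equiv\frac12+\frac{r-r_1}{2\delta}.
\end{equation}
For $r_m<r<r_2$ it can be lost only through the upper edge, and
\begin{equation}
p=\min\left\{1,\ \frac{\frac53-\cosh(r-\chi)}{2\sinh r\sinh\chi}\right\}
\ge p_2(r)\equiv\frac{\frac53-\cosh(r-\delta)}{2\sinh r\sinh\delta}.
\end{equation}
Here we used that the $\chi$ derivative of the quotient has the sign of $\cosh r-\frac53\cosh\chi$, which is negative.

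These bounds hold for each parent and for every $\chi\le\delta$. The four species may therefore have different polarizations and decay chains. The measures $p_i^2\sinh^2r\,dr$ on the two halves of the window have total weights $K_i$ and mean Lorentz factors $\bar\gamma_i$ given by elementary integrals:
\begin{equation}
K_1>0.0988,\quad\bar\gamma_1<1.363,\qquad K_2>0.137,\quad\bar\gamma_2<1.522 .
\end{equation}
The right side of Eq.~(\ref{rho}) is convex and decreasing in $\gamma$. Applying Jensen's inequality on each half, and including the factor $2\pi f$, gives
\begin{equation}
\sfid^{B}\ge763\fb\times\hat M^2\left[0.0988\,(1-1.363x_0)^n+0.137\,(1-1.522x_0)^n\right].
\label{B}
\end{equation}

\section{LHC Limits on KK States}

CMS has searched $101\fb^{-1}$ of $13\tev$ data for isolated, highly ionizing tracks with $|\eta|<1$ and $p_T>200\gev$ \cite{cms}. The selection uses a single muon trigger and requires one candidate. It imposes no jet veto, missing energy cut or charge correlation, and it was applied to lepton masses up to $2.6\tev$. Every TeV-mass LKP in the window (\ref{window}) is well above the $p_T$ threshold.

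The most sensitive bin of the ionization method is defined by the discriminants $F_i^{\rm Pixels}>0.9$ and $G_i^{\rm Strips}>0.4$. It contains one event, with $0.4\pm0.2$ expected. Without subtracting background, the 95\% CL limit on the signal solves $(1+N)e^{-N}=0.05$, giving $N=4.74$. If $\epsilon$ is the probability that a fiducial event enters this bin, then
\begin{equation}
\epsilon\,\sfid<0.047\fb .
\label{limit}
\end{equation}

Table~\ref{tab} evaluates Eqs.~(\ref{A}) and (\ref{B}) and lists the efficiency needed to exclude each mass. The bound (\ref{rho}) decreases with $M$ once $x_0>2/(n+2)$, that is, for $M>0.85\tev$. Excluding one mass therefore excludes all lower masses down to the range covered by direct production.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$M$ (TeV) & 1.5 & 1.8 & 2.15 & 2.4 & 2.5\\ \hline
Class A: $\sfid$ (fb) at least & 4.8 & 1.80 & 0.45 & 0.143 & 0.087\\
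\phantom{Class A: }excluded if $\epsilon\ge$ & 0.010 & 0.027 & 0.11 & 0.33 & 0.54\\ \hline
Class B: $\sfid$ (fb) at least & 1.83 & 0.66 & 0.160 & 0.048 & 0.028\\
\phantom{Class B: }excluded if $\epsilon\ge$ & 0.026 & 0.072 & 0.30 & 0.98 & --
\end{tabular}
\caption{Leading order lower bounds on the fiducial cross section, and the efficiency sufficient for exclusion at 95\% CL.}
\label{tab}
\end{table}

We estimate $\epsilon$ as a product of three factors. This step, unlike the preceding ones, is an estimate and not a derived inequality.

The first factor is the trigger. CMS describes the search as sensitive for $\beta\gtrsim0.6$, with a single muon trigger efficiency that vanishes below $\beta\simeq0.5$ and saturates above $0.8$ \cite{scout}. Our LKPs typically have $\beta=0.65$--$0.7$, where linear interpolation gives at least $1/2$. We use $1/2$ and ignore the chance that the second LKP fires the trigger. For comparison, the published trigger efficiency for $1.2\tev$ staus is $0.7$ \cite{cms}.

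The second factor covers track quality and isolation. These cuts keep a fraction $0.60/0.64$ of triggered central stau events (Table 2 of Ref.~\cite{cms}), and 92--97\% for the $\tau'$ \cite{vami}. The isolation cone has radius $0.05$, so cascade products will rarely enter it. We use $0.9$.

The third factor is the ionization requirement. The CMS calibration is $I_h=[2.54/(\beta\gamma)^2+3.14]$ MeV/cm. At $\beta=0.6$, $0.7$ and $0.8$ this is $2.4$, $1.8$ and $1.5$ times the relativistic value. The strip discriminant already exceeds $0.4$ for a track whose hits all lie at the 80th percentile of the minimum ionizing distribution, and the detector emulation of Ref.~\cite{vami} finds heavy-particle signals concentrated in this bin. We use $3/4$.

The product is $\epsilon\simeq1/3$. With this value, Table~\ref{tab} gives
\begin{equation}
1/R>2.4\tev\quad\mbox{(class A)},\qquad M>2.15\tev\quad\mbox{(class B)}.
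\label{result}
\end{equation}
A factor of two in the event rate moves either limit by about $0.15\tev$. The same rule measures the effect of higher order corrections, of other parton densities, and of boundary corrections to the KK gluon coupling, which enters to the fourth power. These uncertainties are not included in the quoted confidence level.

To express the class B limit in terms of $R$, suppose that the colored states receive only the loop corrections of Ref.~\cite{cms02} and that the LKP lies about one percent below $1/R$. The doublet quarks then have
\begin{equation}
MR\simeq1+\frac{3g_s^2+\frac{27}{16}g_2^2}{16\pi^2}\ln(\Lambda R)^2\simeq1+0.024\ln(\Lambda R)^2,
\end{equation}
where $\Lambda$ is the cutoff. We neglect the 2--3\% by which the singlets are lighter. For $\Lambda R=10$ and $50$ one finds $MR\simeq1.11$ and $1.19$, with $\lambda\simeq1.05$ and $1.06$. Both spectra are in class B, and the limits become $1/R\gtrsim1.9\tev$ and $1.8\tev$. The cosmic ray limit for $\Lambda R=10$ is $245\gev$ \cite{byrne}.

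\section{Conclusions}

We have bounded from below the LHC yield of slow charged LKPs using valence quark scattering alone. Equations (\ref{A}) and (\ref{B}) hold at leading order for any prompt cascade, because the mass ratio limits the recoil of the LKP and the spin of the KK quark limits its anisotropy. With an estimated efficiency of one third, the CMS data require $1/R>2.4\tev$ for a nearly degenerate first level. This is eight times the cosmic ray limit and about twice the limit from direct production, and it makes no reference to cosmology. A detector simulation would be needed to fix the efficiency precisely. The improvement over earlier limits does not depend on that precision, since an efficiency of 1\% already gives $1/R>1.5\tev$.

\end{document}
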